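\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{defnc}[teo]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fol}{{\mathcal F}}
\newcommand{\diff}{{{\rm Diff}\,({\mathbb C},0)}}
\newcommand{\id}{{\rm id}}

\begin{document}

\title[Free pseudogroups in finite-dimensional families]{Free pseudogroups on $(\C,0)$ in finite-dimensional families and the topology of leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a four-parameter family of rational maps, tangent to the identity to any prescribed order, with the following property. Given arbitrary germs of holomorphic diffeomorphisms, their conjugates by almost every choice of members of the family generate a free product. In the absence of Cremer points, they do so as a pseudogroup on a fixed neighborhood of the origin. Earlier results of this kind used infinite-dimensional spaces of perturbations. The proof shows that a shortest relation holding over an open set of parameters forces its own analytic continuation. As a consequence, in explicit finite-dimensional families of foliations near an invariant curve, almost every member has only countably many non-simply connected leaves.
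\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Anosov predicts that all but countably many leaves of a generic polynomial foliation of given degree are simply connected, cf. \cite[Problem 4.1]{DS}. Behind it lies a question about relations in pseudogroups, and the question is hard for two reasons. There are only finitely many parameters, so a long word cannot be perturbed at one point of its itinerary alone. Also, the domain of a word is usually disconnected, and a relation that holds on a component far from the fixed point has no evident continuation to a place where it could be tested. Il'yashenko and Pyartli \cite{IP} overcame the first difficulty by working with germs at the fixed point. Mattei, Rebelo and Reis \cite{MRR} overcame the second by conjugating the generators by elements of an infinite-dimensional space, and they asked whether the two approaches could be combined. In this paper we overcome both difficulties at once for their conjugation problem. We state the results for pseudogroups first.

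Let $G={\rm PGL}(2,\C)$ and fix an integer $n\ge 2$. For $\lambda=(M,\delta)$ in $\Lambda=G\times\C$ set
\begin{equation}\label{family}
h_\lambda(z)=\frac{\delta z+z^nM(z)}{\delta+z^n}=z+z^n\,\frac{M(z)-z}{\delta+z^n}.
\end{equation}
If $\delta\neq0$ and $M(0)\ne\infty$, then $h_\lambda(z)=z+O(z^n)$. If $|\delta|$ is large and $M$ is near the identity, then $h_\lambda$ is as close to the identity as we like on a given disc. A set of parameters is called {\it negligible} if it lies in a countable union of locally closed analytic subsets of positive codimension. Such a set is meagre and has Lebesgue measure zero.

\medskip

\noindent{\bf Theorem A}. {\sl Let $f_1,\dots,f_k\in\diff$, and let $G_i$ be the cyclic group generated by $f_i$. For every $(\lambda_1,\dots,\lambda_k)$ outside a negligible subset of $\Lambda^k$, and with $h_i=h_{\lambda_i}$, the germs $h_i^{-1}\circ f_i\circ h_i$ generate the free product $G_1\ast\cdots\ast G_k$.

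Suppose moreover that no $f_i$ has a Cremer point at $0$. Then there is a disc $D$ about $0$, depending only on the $f_i$, with the following property. Let $V$ be a neighborhood of $0$ that every $h_i$ maps univalently into $D$. In the pseudogroup generated on $V$ by the maps $h_i^{-1}\circ f_i\circ h_i$, a word representing a non-trivial element of $G_1\ast\cdots\ast G_k$ is not the identity on any non-empty open subset of its domain.}

\medskip

Recall that a Cremer point is a non-linearizable fixed point whose multiplier has modulus one and is not a root of unity. The hypothesis, which also appears in \cite{RR}, serves only to exclude relations among the powers of a single generator. Theorem~A is a special case of a statement with no hypothesis on the maps, not even a common fixed point.

\medskip

\noindent{\bf Theorem B}. {\sl Let $(h_\lambda)$ be either the family \eqref{family} or the family of all M\"obius transformations. Let $\Gamma_1,\dots,\Gamma_k$ be countable sets of biholomorphisms between domains of the Riemann sphere. The following holds outside a negligible set of $k$-tuples of parameters.

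Let $i_1,\dots,i_r$, $r\ge1$, be indices with $i_j\ne i_{j+1}$. Let $\gamma_j$ be an invertible germ, different from the identity, obtained by analytic continuation from an element of $\Gamma_{i_j}$. Then no composition
\begin{equation}\label{comp}
(h_{i_r}^{-1}\circ\gamma_r\circ h_{i_r})\circ\cdots\circ(h_{i_1}^{-1}\circ\gamma_1\circ h_{i_1})
\end{equation}
is a germ of the identity, whatever the base point and the local inverses of the $h_i$.}

\medskip

For given generators, Baire arguments provide unspecified conjugators that depend on those generators. Here the family is algebraic, it is the same for all generators, and its dimension depends neither on the length of the word nor on the order of tangency. To our knowledge this is new even for groups of germs. The maps in Theorem~B may have natural boundaries. They may, for instance, be holonomy maps of polynomial foliations, whose analytic continuation can be obstructed by Cantor sets or by curves \cite{CDFG}.

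We turn to foliations. Let $\fol$ leave invariant a smooth rational curve $C$ carrying $k+1$ singular points, all of them hyperbolic. The main example is the line at infinity of a generic polynomial vector field of degree $k$. Let $f_1,\dots,f_k$ be the holonomy maps of a standard system of loops around $k$ of these points. Replacing $f_i$ by $h_i^{-1}\circ f_i\circ h_i$ changes none of the multipliers. The usual gluing construction, cf. \cite{LN}, realizes the new generators by a foliation near a rational curve, with singularities of the same analytic types as those of $\fol$.

\medskip

\noindent{\bf Theorem C}. {\sl Let $(\lambda_1,\dots,\lambda_k)$ lie outside a negligible subset of $\Lambda^k$. Consider any foliation with an invariant smooth rational curve carrying $k+1$ singular points, all hyperbolic, whose standard holonomy generators are $h_i^{-1}\circ f_i\circ h_i$. Then the curve has a fundamental system of neighborhoods in each of which all but countably many leaves are simply connected.}

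\medskip

There is a similar consequence for the cusps studied in \cite{MRR}, see Section~5.

These results fall short of Anosov's conjecture, which we do not prove. The deformed foliations of Theorem~C need not be algebraic, and Remark~\ref{limit} shows where our argument fails for polynomial vector fields. Nor do we prove that the exceptional leaves are cylinders. For infinite-dimensional spaces of conjugators, the corresponding statement on stabilizers is due to Rebelo and Reis \cite{RR}. Another proof of generic freeness for germs appears in \cite[Appendix]{CCGS}, and the analogue of the conjecture on Stein manifolds is in \cite{F}. On the projective plane the conjecture is known near the Jouanolou foliations, by Alvarez and Deroin \cite{AD} in degree two and by Gehlawat \cite{Ge} in every degree.

Some of the ideas below have earlier sources. Refuting a relation by continuing it to degenerate parameters goes back to Petrovskii and Landis, and it is the strategy of \cite{IP} and \cite{BHI}. Using a functional equation to continue its own unknown functions is classical for abelian relations of webs, cf. \cite{PP}, and Glutsyuk \cite{Gl} used it for complex billiards. The degeneration of M\"obius maps in Section~4 is the usual way to rule out identities with constants in a linear group, cf. \cite{T}. The new point is Proposition~\ref{continuation}, which derives the required continuation from the minimality of the relation alone.

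The paper is organized as follows. Section~2 introduces the form of analytic continuation that we use. Section~3 shows that the germs occurring in a shortest relation can be continued in this sense. Section~4 carries such a relation to degenerate parameters and proves Theorems~A and~B. Section~5 contains the applications to foliations.

\section{Germs and their analytic continuations}

In the sequel $\PP$ is the Riemann sphere, manifolds are complex and Hausdorff, and {\it \'etale} means locally biholomorphic. We often use that a connected manifold remains connected when a proper analytic subset is removed. The following notion originates in the work of Iversen \cite{Iv} on inverses of meromorphic functions.

\begin{defnc}
An \'etale map $p:A\to B$ is {\it Iversen} if, for every connected open set $U\subset B$ and every connected component $K$ of $p^{-1}(U)$, the set $p(K)$ is dense in $U$.
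\end{defnc}

The restriction of an Iversen map to a connected component of $A$ is again Iversen. If $B$ is connected, this restriction has dense image.

\begin{lema}\label{basic}
Let $p:A\to B$ and $q:B\to B'$ be \'etale.
\begin{enumerate}
\item Let $Z\subset B$ be a nowhere dense analytic subset. Suppose that every point of $B\setminus Z$ has arbitrarily small connected neighborhoods $U$ satisfying the condition of the definition. Then $p$ is Iversen.
\item If $p$ and $q$ are Iversen, so is $q\circ p$.
\item If $p$ and $q\circ p$ are Iversen, $A\neq\emptyset$ and $B$ is connected, then $q$ is Iversen.
\item The pull-back of an Iversen map by an \'etale map is Iversen. So is the pull-back of an Iversen map $s:S\to\PP$ by a non-constant holomorphic map $x:B\to\PP$, with $B$ connected.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Let $U$ be connected and open, and let $K$ be a component of $p^{-1}(U)$. The closure $F$ of $p(K)\setminus Z$ in the connected set $U\setminus Z$ is non-empty. A point of $F$ has a neighborhood $U'\subset U\setminus Z$ satisfying the condition. Since $U'$ meets $p(K)$, the set $K$ contains a component of $p^{-1}(U')$, and so $U'\subset F$. Hence $F$ is open, and $F=U\setminus Z$.

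(2) A component $K$ of $(q\circ p)^{-1}(U)$ is a component of $p^{-1}(K')$ for some component $K'$ of $q^{-1}(U)$. Then $p(K)$ is dense in $K'$, and $q(K')$ is dense in $U$.

(3) Let $K'$ be a component of $q^{-1}(U)$. As $p(A)$ is dense, $p^{-1}(K')$ has a component $K$, which is also a component of $(q\circ p)^{-1}(U)$. Thus $q(K')\supset q(p(K))$ is dense in $U$.

(4) The first assertion follows from (1). For the second, a non-critical point of $x$ has arbitrarily small neighborhoods $U_1\times U'$, with connected factors, on which $x$ is the first projection. The preimage of such a set in $B\times_\PP S$ is $s^{-1}(U_1)\times U'$. So (1) applies, with $Z$ the critical set of $x$.
\end{proof}

The next lemma says that a continuation can be made to end on a prescribed submanifold.

\begin{lema}\label{landing}
Let $s:S\to\PP$ be Iversen, and let $x:B\to\PP$ be holomorphic, with $B$ connected. Let $Y\subset B$ be a connected, locally closed submanifold on which $x$ is not constant. Then every component of $B\times_\PP S$ contains points lying over $Y$.
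\end{lema}

\begin{proof}
Take a point of $Y$ where $d(x|_Y)\ne0$. It has a polydisc neighborhood $U_1\times U'$ in which $x$ is the first projection and $U_1\times\{0\}\subset Y$. By Lemma~\ref{basic}(4), a given component of $B\times_\PP S$ has dense image in $B$. It therefore contains a point $(\sigma,v)\in s^{-1}(U_1)\times U'$. Then it contains $\{\sigma\}\times U'$, and in particular $(\sigma,0)$.
\end{proof}

Let $\mathcal G$ be the space of germs of local biholomorphisms of $\PP$, with the sheaf topology. The source and target maps $s,t:\mathcal G\to\PP$ are \'etale. A {\it letter} is a connected component $S$ of $\mathcal G$, that is, a germ together with all its invertible analytic continuations. By the Poincar\'e--Volterra theorem, a letter is second countable. The germs of the identity form the {\it trivial} letter. A letter $S$ is said to be Iversen if both $s|_S$ and $t|_S$ are Iversen. The letter of inverse germs is then Iversen as well.

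\section{Continuing relations}

We treat the two families together. For the {\it M\"obius family}, take $\Lambda=G$, $h_M=M$ and $E=G\times\PP$. For the {\it rational family} \eqref{family}, write $z=[x:w]$ and $M=[A:B]$, where $A,B$ are linear forms. Then $h_\lambda=[R_1:R_2]$, with
$$
R_1=\delta\,xw^{n-1}B+x^nA,\qquad R_2=(\delta w^n+x^n)B .
$$
These forms have degree $n+1$. They have a common zero only if $\delta=0$, or $M(0)=\infty$, or $M$ fixes a root of $z^n+\delta$. Let $E\subset\Lambda\times\PP$ be the Zariski open set of pairs $(\lambda,z)$ such that $z$ is neither a common zero of $R_1,R_2$ nor a critical point of $h_\lambda$.

In both cases we have two \'etale maps from $E$ to $\Lambda\times\PP$,
$$
\alpha(\lambda,z)=(\lambda,z),\qquad\beta(\lambda,z)=(\lambda,h_\lambda(z)).
$$
Each is a finite covering over the complement of a proper algebraic subset. By Lemma~\ref{basic}(1), both are Iversen.

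A {\it step} is a manifold $T$ with two \'etale maps ${\rm in},{\rm out}:T\to\Lambda\times\PP$, of one of the following kinds:
\begin{itemize}
\item a {\it moving step}, namely $h=(E,\alpha,\beta)$ or $h^{-1}=(E,\beta,\alpha)$;
\item the step $(\Lambda\times S,\ \id\times s,\ \id\times t)$ of a letter $S$, which we also call a letter.
\end{itemize}
A {\it chain} is a sequence $T_1,\dots,T_L$ in which moving steps and letters alternate. Its {\it configuration space} is
$$
X=\{(t_1,\dots,t_L)\in T_1\times\cdots\times T_L\ ;\ {\rm out}(t_j)={\rm in}(t_{j+1})\},
$$
with the convention $X=\Lambda\times\PP$ if $L=0$. A point of $X$ determines a parameter $\lambda$ and an itinerary $x_0,\dots,x_L\in\PP$. Each map $(\lambda,x_j):X\to\Lambda\times\PP$ is \'etale.

\begin{defnc}
A {\it word} is a connected component $\Omega$ of the configuration space of a chain that begins and ends with a moving step. Its {\it length} is the number of moving steps. The word is {\it reduced} if no trivial letter stands between $h$ and $h^{-1}$, in either order. It is {\it stationary} if $dx_0\wedge dx_L=0$.
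\end{defnc}

Thus a word is stationary when the germ $x_0\mapsto x_L$ does not depend on $\lambda$. By the identity theorem, it suffices to check this on a non-empty open subset of $\Omega$. Theorems~A and~B will follow from the next statement.

\begin{teo}\label{main}
For either family, no reduced word is stationary.
\end{teo}

The letters in Theorem~\ref{main} are arbitrary, and this generality is what makes an induction possible. The purpose of this section is to prove the following.

\begin{prop}\label{continuation}
Suppose that reduced stationary words exist for one of the two families, and let $\Omega$ be one of minimal length. Then every letter of $\Omega$ is Iversen.
\end{prop}

Here is the idea. A letter cannot be the only obstruction to continuing a relation, because the relation expresses that letter in terms of the other steps. The obstruction created by a letter is a union of level sets of its argument. So if two letters create the same obstruction, their arguments have the same level sets. The part of the word between them is then stationary, which contradicts minimality.

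\begin{proof}[Proof of Proposition~\ref{continuation}]
Let $\Omega$ have length $m$ and steps $T_1,\dots,T_{2m-1}$. Near each point of $\Omega$ we have $x_0=\varphi(x_{2m-1})$ for an invertible germ $\varphi$. This germ varies continuously in $\mathcal G$, so it stays in a single letter. Call the corresponding step $T_{2m}$, and index the steps by $\Z/2m\Z$. Every point of $\Omega$ now determines a {\it closed configuration}, that is, a family $(t_j)$ with ${\rm out}(t_j)={\rm in}(t_{j+1})$ for all $j\in\Z/2m\Z$.

An {\it arc} $I$ consists of a starting position on this cycle and of the $\ell$ steps that follow it, where $0\le\ell\le2m$. Forgetting the other steps gives an \'etale map $\pi_I$ from $\Omega$ into a component $\Omega_I$ of the configuration space of $I$. Let $y_I$ and $x_I$ be the first and last points of the itinerary, viewed as functions on $\Omega_I$. We prove, by descending induction on $\ell$, that
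\begin{equation}\label{claim}
\pi_I:\Omega\to\Omega_I\ \text{ is Iversen for every arc } I.
\end{equation}

\smallskip
\noindent{\bf Step 1}. {\it If $I$ contains all the steps, except possibly one letter, then $\pi_I$ is an isomorphism.}

If $\ell=2m$, then $x_I=y_I$ on the open set $\pi_I(\Omega)$, hence on $\Omega_I$. So every point of $\Omega_I$ is a closed configuration.

If one letter $S$ is missing, then $dx_I\wedge dy_I=0$ on $\pi_I(\Omega)$, hence on $\Omega_I$. The germ taking $x_I$ to $y_I$ thus defines a holomorphic map $\Omega_I\to\mathcal G$. On $\pi_I(\Omega)$ it is the forgotten germ, so by connectedness it takes all its values in $S$. This completes every point of $\Omega_I$ to a closed configuration.

In both cases, forgetting $T_{2m}$ gives a holomorphic map $\rho$ on $\Omega_I$ with $\rho\circ\pi_I=\id$. Its image is connected and so lies in $\Omega$. The map $\pi_I\circ\rho$ is the identity on $\pi_I(\Omega)$, hence on all of $\Omega_I$.

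\smallskip

Now let $I$ be any other arc, and assume \eqref{claim} for longer arcs. Let $T^-$ and $T^+$ be the steps just before and just after $I$. Let $I^-$ and $I^+$ be the arcs obtained by adding them to $I$.

\smallskip
\noindent{\bf Step 2}. {\it Suppose that one of $T^\pm$ is a moving step.}

Say it is $T^+$. Then $\Omega_{I^+}\to\Omega_I$ is a component of the pull-back of $\alpha$ or $\beta$ by the \'etale map $(\lambda,x_I)$. It is Iversen by Lemma~\ref{basic}(4). Composing it with $\pi_{I^+}$, we see that $\pi_I$ is Iversen. The case of $T^-$ is symmetric.

\smallskip
\noindent{\bf Step 3}. {\it Suppose that $T^-$ and $T^+$ are letters, say $S^-$ and $S^+$.}

They occupy different places on the cycle, since $I$ is not as in Step~1. Hence $I$ begins and ends with a moving step, and so does the non-empty arc $J$ that lies between $T^+$ and $T^-$. Thus $\Omega_I$ and $\Omega_J$ are words of length less than $m$.

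We claim that $\Omega_I$ is not stationary. On $\Omega$, the end points of $J$ are locally the images of those of $I$ under fixed germs. So if $\Omega_I$ were stationary, $\Omega_J$ would be stationary too. At least one of $I$ and $J$ does not contain $T_{2m}$. That arc is part of the original chain, and it would give a shorter reduced stationary word. This proves the claim.

Therefore $Z=\{dx_I\wedge dy_I=0\}$ is a proper analytic subset of $\Omega_I$. A point outside $Z$ has arbitrarily small polydisc neighborhoods
$$
U=U_1\times U_2\times U_3
$$
on which $x_I$ and $y_I$ are the projections to $U_1$ and $U_2$. Let $K$ be a component of $\pi_I^{-1}(U)$, and let $F$ be the closure of $\pi_I(K)$ in $U$.

The manifold $\Omega_{I^+}$ is a component of the pull-back of $s:S^+\to\PP$ by $x_I$. The part of this pull-back lying over $U$ is $s^{-1}(U_1)\times U_2\times U_3$. So $\pi_{I^+}(K)$ lies in a set
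$$
K^+=K_1\times U_2\times U_3,
$$
where $K_1$ is a component of $s^{-1}(U_1)$, and $K$ is a component of $\pi_{I^+}^{-1}(K^+)$. By the induction hypothesis, $\pi_{I^+}(K)$ is dense in $K^+$. It follows that
$$
F=F_1\times U_2\times U_3
$$
for some $F_1\subset U_1$. The same argument applied to $I^-$ gives $F=U_1\times F_2\times U_3$ for some $F_2\subset U_2$. Since $F$ is not empty, $F=U$. By Lemma~\ref{basic}(1), $\pi_I$ is Iversen. This completes the proof of \eqref{claim}.

\smallskip

Finally let $S$ be a letter of $\Omega$. Apply \eqref{claim} to the arc consisting of this step, for which $\Omega_I=\Lambda\times S$. Apply it also to the empty arcs at the two ends of this step, for which $\Omega_I=\Lambda\times\PP$. By Lemma~\ref{basic}(3), the maps $\id\times s$ and $\id\times t$ on $\Lambda\times S$ are Iversen. Testing them on the sets $\Lambda\times U$ shows that $S$ is Iversen.
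\end{proof}

\begin{obs}\label{limit}
The product form of $K^+$ in Step~3 comes from the fact that letters do not depend on $\lambda$. In the family of polynomial vector fields every holonomy map depends on $\lambda$, and this product form is lost. That is why the argument does not prove Anosov's conjecture.
\end{obs}

\section{Proofs for Theorems A and B}

It remains to show that a reduced word with Iversen letters is not stationary. We begin with the M\"obius family, which we let degenerate to constant maps. We then reduce the rational family to the M\"obius family by letting $\delta$ tend to $0$.

For a word $\Omega$ with steps $T_1,\dots,T_L$, let $\Omega_j$ denote the component of the configuration space of $T_1,\dots,T_j$ that contains the image of $\Omega$. Thus $\Omega_0=\Lambda\times\PP$ and $\Omega_L=\Omega$. Each $\Omega_j$ is a component of the pull-back of $T_j$ to $\Omega_{j-1}$.

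\begin{lema}\label{mobius}
Let $\Omega$ be a reduced word for the M\"obius family whose letters are Iversen, and let $p\in\PP$. Then the hypersurface $\{x_0=p\}\subset\Omega$ is not empty. On each of its components, none of the functions $x_1,\dots,x_L$ is constant.
\end{lema}

\begin{proof}
We prove the second assertion first. View $G$ as the complement, in the projective space $\PP^3$ of matrices, of the smooth quadric $Q$ of matrices of rank one. The image $c_+$ and the kernel $c_-$ of such a matrix identify $Q$ with $\PP\times\PP$. Passing to the adjugate matrix exchanges $c_+$ and $c_-$. Hence, for $e=\pm$, the map $(M,x)\mapsto M^{e1}(x)$ extends holomorphically to
$$
(\PP^3\times\PP)\setminus\{M\in Q,\ x=c_{-e}\},
$$
and over $Q$ the extension takes the value $c_e$.

Let $O$ be a small connected open subset of $\{x_0=p\}$ that projects isomorphically onto an open subset of $G$. We construct connected manifolds $\Sigma_0,\dots,\Sigma_L$, \'etale over $\PP^3$ and each containing a copy of $O$. They carry holomorphic maps $y_j:\Sigma_j\to\PP$ that extend $x_j|_O$. Put $\Sigma_0=\PP^3$ and $y_0=p$.
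\begin{itemize}
\item If $T_j=h^{e1}$, let $\Sigma_j$ be $\Sigma_{j-1}$ minus the proper analytic subset $\{M\in Q,\ y_{j-1}=c_{-e}\}$. Put $y_j=M^{e1}(y_{j-1})$.
\item If $T_j$ is a letter $S$, let $\Sigma_j$ be the component of $\Sigma_{j-1}\times_\PP S$ that contains $O$. Let $y_j$ be the target of the germ.
\end{itemize}

We claim that $\Sigma_j$ has points over $Q$ whenever $T_j$ is a moving step. This is clear for $j=1$. Suppose it holds for $T_j=h^{e1}$, and let $T_{j+1}=S$ and $T_{j+2}=h^{e'1}$. Over $Q$ we have $y_j=c_e$, which is not locally constant. By Lemma~\ref{landing}, $\Sigma_{j+1}$ has a point over $Q$. Near this point, and over $Q$, we have $y_{j+1}=\gamma(c_e)$ for a germ $\gamma\in S$.

This function is not identically equal to $c_{-e'}$. If $e'=e$, that is because $c_+$ and $c_-$ are independent coordinates on $Q$. If $e'=-e$, it is because the word is reduced, so that $\gamma\neq\id$. Hence $\Sigma_{j+2}$ has points over $Q$, and the claim follows.

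For a moving step $T_j=h^{e1}$, the map $y_j$ equals $c_e$ over $Q$, so it is not constant on $\Sigma_j$. Therefore $x_j$ is not constant on $O$. Neither is $x_{j+1}$, which is the image of $x_j$ under an invertible germ. This proves the second assertion.

For the first assertion, we show by induction that $\Omega_j$ meets $\{x_0=p\}$. This holds for $j=0$. If $T_j$ is a moving step, then $\Omega_j$ is isomorphic to $\Omega_{j-1}$. If $T_j$ is a letter, then $\Omega_{j-1}$ is a reduced word. By what precedes, $x_{j-1}$ is not constant on a component $Y$ of $\{x_0=p\}\subset\Omega_{j-1}$. By Lemma~\ref{landing}, $\Omega_j$ has points over $Y$.
\end{proof}

For the rational family we have
$$
E\cap\{\delta=0\}=G\times\{0\}\times(\PP\setminus\{0\}),
$$
and $h_\lambda=M$ on this set. So the part of a configuration space that lies over $\delta=0$ is an open subset of the M\"obius configuration space of the same chain. It is obtained by removing the hypersurfaces $\{x_{j-1}=0\}$ for $T_j=h$ and $\{x_j=0\}$ for $T_j=h^{-1}$.

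As $\delta\to0$, only one of the $n+1$ branches of $h_\lambda^{-1}$ tends to $M^{-1}$, and the others tend to $0$. The point of the next proposition is that we can move all the steps onto the first branch.

\begin{prop}\label{reach}
A reduced word for the rational family whose letters are Iversen contains points where $\delta=0$.
\end{prop}

\begin{proof}
We show by induction that every $\Omega_j$ meets $\{\delta=0\}$. This is clear for $j=0$. Let $Y$ be a component of $\{\delta=0\}\subset\Omega_{j-1}$. Since $(\lambda,x_{j-1})$ is \'etale, $x_{j-1}$ is not constant on $Y$.

If $T_j$ is a letter, Lemma~\ref{landing} applies. If $T_j=h$, then $\Omega_j$ is the connected open subset of $\Omega_{j-1}$ where $(\lambda,x_{j-1})\in E$. It contains the points of $Y$ where $x_{j-1}\ne0$. There remains the case $T_j=h^{-1}$.

\smallskip
\noindent{\bf Step 1}. {\it There is a point $q\in Y$ at which $x_{j-1}=M(0)\notin\{0,\infty\}$.}

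The manifold $Y$ is obtained from a component $Y'$ of the M\"obius configuration space of $T_1,\dots,T_{j-1}$ by removing some of the hypersurfaces $\{x_i=0\}$, $i<j$. Setting $x_j=M^{-1}(x_{j-1})$ makes $Y'$ a reduced M\"obius word with steps $T_1,\dots,T_j$. Apply Lemma~\ref{mobius} to this word read backwards, with $p=0$. We find that $\{x_j=0\}$ is not empty, and that none of $x_0,\dots,x_{j-1}$ is constant on any of its components. So it contains a point $q$ at which none of these functions vanishes and $x_{j-1}\neq\infty$. This point lies in $Y$.

\smallskip
\noindent{\bf Step 2}. {\it All the branches of $h^{-1}$ are connected to one another near $q$.}

Let $(\lambda_0,y_0)$ be the image of $q$ under $(\lambda,x_{j-1})$. Thus $\lambda_0=(M_0,0)$ and $y_0=M_0(0)$. Let $H\subset\Lambda\times\PP\times\PP$ be the closed hypersurface of triples $(\lambda,z,y)$, with $y=[y_1:y_2]$, defined by
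$$
y_2R_1(z)=y_1R_2(z).
$$
The map $(\lambda,z)\mapsto(\lambda,z,h_\lambda(z))$ identifies $E$ with the complement of an analytic subset of $H$.

Over $(\lambda_0,y_0)$, the equation of $H$ says that $z=0$ or $M_0(z)=y_0$. So its only solution is $z=0$. Near the point $(\lambda_0,0,y_0)$, the equation reads
$$
\delta=z^n\,\frac{M(z)-y}{y-z},
$$
and the right-hand side is holomorphic because $y_0\notin\{0,\infty\}$. Hence $H$ is smooth at this point, with coordinates $(M,z,y)$.

Let $U$ be a neighborhood of $q$ that $(\lambda,x_{j-1})$ maps isomorphically onto an open set $U'$. Let $N$ be a polydisc neighborhood of $(\lambda_0,0,y_0)$ in $H$, so small that $(\lambda,y)$ maps it into $U'$. The set $N\cap E$ contains the points of $N$ where $y=M(z)$ and $z\neq0$, and at these points $\delta=0$. In particular $N\cap E$ is the complement in $N$ of a proper analytic subset, so it is connected. It lifts to a connected subset $N'$ of the configuration space of $T_1,\dots,T_j$, lying over $U$.

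\smallskip
\noindent{\bf Step 3}. {\it Conclusion.}

Since $\beta$ is Iversen, the image of $\Omega_j$ is dense in $\Omega_{j-1}$. Take a sequence in $\Omega_j$ whose image converges to $q$. The last steps of these configurations are points $(\lambda,z,y)\in E\subset H$ with $(\lambda,y)\to(\lambda_0,y_0)$. As $\PP$ is compact and $H$ is closed, $z\to0$. So the sequence eventually lies in $N'$. Therefore $N'\subset\Omega_j$, and $N'$ contains points where $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that reduced stationary words exist, and let $\Omega$ be one of minimal length. Its letters are Iversen by Proposition~\ref{continuation}.

For the M\"obius family, stationarity makes $x_L$ locally constant on $\{x_0=p\}$. This contradicts Lemma~\ref{mobius}.

For the rational family, $\Omega$ meets $\{\delta=0\}$ by Proposition~\ref{reach}. A component of the intersection is an open subset of a reduced M\"obius word, and $dx_0\wedge dx_L$ vanishes on it. That M\"obius word is therefore stationary, which we have just excluded.
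\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\mathcal S_i$ be the countable set of non-trivial letters that contain germs of elements of $\Gamma_i$. Fix indices $i_1,\dots,i_r$ with $i_j\neq i_{j+1}$, and letters $S_j\in\mathcal S_{i_j}$. The configurations of the compositions \eqref{comp} with $\gamma_j\in S_j$, in which every step $h_i^{\pm1}$ is a point of $E$, form a second countable manifold $X$. Let $z$ and $z'$ be the initial and final points of the itinerary. The parameters and $z$ define an \'etale map $X\to\Lambda^k\times\PP$.

We show by induction on $r$ that $z'\not\equiv z$ on every component of $X$. Suppose that $z'\equiv z$ on some component, and put $i=i_1$. Call the $r$ factors of \eqref{comp} {\it syllables}. Call a maximal sequence of consecutive syllables with indices different from $i$ a {\it run}. Each run has fewer than $r$ syllables. By the induction hypothesis, there is a point of the component at which every run moves the point to which it is applied.

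Freeze all the parameters except $\lambda_i$ at their values at this point. Each run becomes a fixed germ, which belongs to a non-trivial letter. The composition becomes a reduced word in $h_i$ and $h_i^{-1}$, possibly followed by one last fixed germ. Since the composition is the identity, this word is stationary. That contradicts Theorem~\ref{main}.

Now cover $X$ by countably many open sets isomorphic to products $A\times\Delta$, where $A\subset\Lambda^k$ is a polydisc and $\Delta\subset\PP$ is a disc. The parameters in $A$ for which $z'\equiv z$ on $\Delta$ form a proper analytic subset of $A$. Let $\mathcal N$ be the union of all these subsets, over the countably many choices of indices and letters. For the rational family, add to $\mathcal N$ the tuples for which $R_1$ and $R_2$ have a common zero at some $\lambda_i$. The set $\mathcal N$ is negligible. Outside it, every composition \eqref{comp} of invertible germs corresponds to a point of some $X$, and it is not a germ of the identity.
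\end{proof}

\begin{proof}[Proof of Theorem A]
Choose a disc $D$ about $0$ on which all the $f_i$ are univalent. Let $\Gamma_i$ consist of the elements of the pseudogroup generated by $f_i$ on $D$, restricted to the components of their domains. Let $\mathcal N$ be the set just constructed. Outside $\mathcal N$, each $h_i$ defines an element of $\diff$. Theorem~B at the base point $0$ gives the first assertion.

If $f_i$ has no Cremer point, it is either linearizable or parabolic of infinite order. In the first case, take $D$ inside a domain of linearization. In the second, take $D$ so small that it contains no periodic orbit other than $0$, as the flower theorem allows \cite[\S10]{Mi}. In both cases, a composition of maps $f_i^{\pm1}$ with itinerary in $D$ is the identity near a point if and only if it is trivial in $G_i$.

Now take a word that is non-trivial in $G_1\ast\cdots\ast G_k$ and is defined at a point of $V$. Group it into syllables, delete those that are trivial, and merge their neighbors, repeating as long as possible. This does not change its germ at the point. The result is a composition \eqref{comp} with $r\ge1$, which is not a germ of the identity.
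\end{proof}

\section{An application to foliations near an invariant curve}

The holonomy maps of hyperbolic singularities are linearizable and of infinite order. So Theorem~C follows from Theorem~A and the next proposition. Its proof adapts the construction of neighborhoods in \cite[Section 5]{MRR}.

\begin{prop}\label{leaves}
Let a foliation leave invariant a smooth rational curve $C$ carrying singular points $p_0,\dots,p_k$, all of them hyperbolic. Let $g_1,\dots,g_k$ be the holonomy maps of a standard system of loops around $p_1,\dots,p_k$. Suppose that, in the pseudogroup they generate on some disc $V_0$, no non-trivial element of the free group is the identity on a non-empty open set. Then $C$ has arbitrarily small neighborhoods in which all but countably many leaves are simply connected.
\end{prop}

\begin{proof}
By Poincar\'e's theorem, there are coordinates $(x,y)$ near $p_j$, defined on a neighborhood of the closed unit bidisc, in which $C=\{y=0\}$ and the foliation is given by
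$$
x\,\partial_x+\alpha_j\,y\,\partial_y,\qquad\alpha_j\notin\R .
$$
Let $C^\circ$ be $C$ minus the discs $\{|x|<1\}$. Choose a smooth fibration $\xi$ by small discs over $C^\circ$, transverse to the foliation. We take its fibers over the boundary circles to be $\{x={\rm const}\}$, and one of its fibers to be the transversal carrying the $g_i$.

Join the circle around $p_0$ to the other circles by $k$ disjoint arcs dual to the given loops. Cutting $C^\circ$ along these arcs gives a polygon $\Pi$ with $k$ distinguished pairs of sides. Let $V\subset V_0$ be a small disc about $0$. Lifting along leaves gives a map $\Pi\times V\to\xi^{-1}(C^\circ)$. Its only identifications glue the first side of the $i$-th pair in $\Pi\times\{z\}$ to the second side of that pair in $\Pi\times\{g_i(z)\}$.

Remove the distinguished sides that are not glued to anything, and let $U^\circ$ be the image of what remains. It is an open neighborhood of $C^\circ$ in $\xi^{-1}(C^\circ)$. A leaf in $U^\circ$ consists of one polygon for each point of an orbit of the pseudogroup on $V$. It has the homotopy type of the graph whose vertices are the points of the orbit and whose edges are the pairs $(z,g_i(z))$.

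If this graph is not a tree, a non-trivial reduced word fixes one of its vertices. By hypothesis, the fixed points of such a word are isolated in its domain. There are countably many words, so only countably many leaves in $U^\circ$ fail to be simply connected.

It remains to fill in the singular points. Choose $\varepsilon>0$ so that $\{|x|=1,\ |y|<\varepsilon\}\subset U^\circ$ at each $p_j$, and set $B_j=\{|x|\le1,\ |y|<\varepsilon\}$. A leaf in $B_j$ that is not contained in an axis is parametrized injectively by $\tau\mapsto(x_0e^{\tau},y_0e^{\alpha_j\tau})$. The domain of $\tau$ is the intersection of two half-planes with non-parallel edges. So the leaf is contractible, and it meets $U^\circ$ along a half-line. Attaching such leaves does not change the homotopy type of the leaves in $U^\circ$.

Let $U$ be the interior of $U^\circ\cup B_0\cup\dots\cup B_k$. Apart from the finitely many leaves that contain a separatrix, the leaves in $U$ are the interiors of the surfaces just described. Thus $U$ has the required property. It is arbitrarily small when $V$ and $\varepsilon$ are small.
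\end{proof}

We end with the nilpotent singularities of \cite{MRR}. Let $\omega$ be a nilpotent $1$-form whose unique separatrix is a cusp $\{y^2=x^{2m+1}\}$, and which is reduced by the desingularization of that cusp. The holonomy group of the component of the divisor that meets the transform of the cusp is generated by two germs $f,g$ of finite order. We quote two facts from \cite[Section 5]{MRR}.
\begin{enumerate}
\item For every $N$ there is $n$ with the following property. If $h(z)=z+O(z^n)$, then $(f,\,h^{-1}\circ g\circ h)$ is the holonomy of a $1$-form $\omega'$ having the same $N$-jet and the same separatrix as $\omega$.
\item If this pair generates the free product as a pseudogroup on some disc, then the separatrix has a fundamental system of neighborhoods in each of which all but countably many leaves of $\omega'$ are simply connected.
\end{enumerate}
Apply Theorem~A to $f$ and $g$, and put $h=h_2\circ h_1^{-1}$. The hypothesis of (2) then holds for every $(\lambda_1,\lambda_2)$ outside a negligible subset of $\Lambda^2$. So the conclusion of \cite[Theorem C]{MRR} holds for almost every member of an explicit family of holonomies. This family has eight parameters, whatever the cusp and the order $N$.

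\begin{thebibliography}{CCGS}

\bibitem[AD]{AD} A. Alvarez and B. Deroin, Stabilit\'e structurelle du feuilletage de Jouanolou de degr\'e 2, {\it Publ. Math. IH\'ES} 141 (2025), 191--247.

\bibitem[BHI]{BHI} G. Buzzard, S. L. Hruska and Yu. Il'yashenko, Kupka--Smale theorem for polynomial automorphisms of $\C^2$ and persistence of heteroclinic intersections, {\it Invent. Math.} 161 (2005), 45--89.

\bibitem[CDFG]{CDFG} G. Calsamiglia, B. Deroin, S. Frankel and A. Guillot, Singular sets of holonomy maps for algebraic foliations, {\it J. Eur. Math. Soc.} 15 (2013), 1067--1099.

\bibitem[CCGS]{CCGS} S. Cantat, D. Cerveau, V. Guirardel and J. Souto, Surface groups in the group of germs of analytic diffeomorphisms in one variable, arXiv:1909.01581.

\bibitem[DS]{DS} T.-C. Dinh and N. Sibony, Some open problems on holomorphic foliation theory, arXiv:1807.05640.

\bibitem[F]{F} T. Firsova, Topology of generic foliations on Stein manifolds: structure of leaves and Kupka--Smale property, arXiv:1105.2019.

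\bibitem[Ge]{Ge} S. Gehlawat, Structural stability of the Jouanolou foliations in every degree, arXiv:2609.35597.

\bibitem[Gl]{Gl} A. Glutsyuk, On 4-reflective complex analytic planar billiards, {\it J. Geom. Anal.} 27 (2017), 183--238.

\bibitem[IP]{IP} Yu. Il'yashenko and A. Pyartli, The monodromy group at infinity of a generic polynomial vector field on the complex projective plane, {\it Russian J. Math. Phys.} 2 (1994), 275--315.

\bibitem[Iv]{Iv} F. Iversen, {\it Recherches sur les fonctions inverses des fonctions m\'eromorphes}, thesis, Helsingfors, 1914.

\bibitem[LN]{LN} A. Lins Neto, Construction of singular holomorphic vector fields and foliations in dimension two, {\it J. Differential Geom.} 26 (1987), 1--31.

\bibitem[MRR]{MRR} J.-F. Mattei, J. C. Rebelo and H. Reis, Generic pseudogroups on $(\C,0)$ and the topology of leaves, arXiv:1111.2364; {\it Compos. Math.} 149 (2013), 1401--1430. Section and theorem numbers refer to the arXiv version.

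\bibitem[Mi]{Mi} J. Milnor, {\it Dynamics in one complex variable}, third edition, Princeton University Press, 2006.

\bibitem[PP]{PP} J. V. Pereira and L. Pirio, {\it An invitation to web geometry}, Springer, 2015.

\bibitem[RR]{RR} J. C. Rebelo and H. Reis, Cyclic stabilizers and infinitely many hyperbolic orbits for pseudogroups on $(\C,0)$, arXiv:1304.1225.

\bibitem[T]{T} G. Tomanov, Generalized group identities in linear groups, {\it Math. USSR Sbornik} 51 (1985), 33--46.

\end{thebibliography}

\end{document}
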